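\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{A short proof of the symplectic Frankel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim proved that an effective symplectic action of an $(n-1)$-torus on a
closed connected $2n$-manifold is Hamiltonian exactly when it has a fixed
point. We give a short proof by applying Stokes' theorem on the manifold
itself. It needs no induction, no reduced spaces or orbifolds, and no
Duistermaat--Heckman theory. McDuff's four-dimensional theorem is not
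assumed and comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction} \label{section: 1}

A Hamiltonian torus action on a closed manifold always has a fixed point.
Frankel proved the converse for K\"ahler circle actions \cite{Fr}. McDuff
proved it for symplectic circle actions in dimension four, and found a
counterexample in dimension six \cite{M}. Kim extended her theorem to all
dimensions as follows \cite{K}.

\begin{theorem}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n$, with an effective symplectic action of a torus $T$ of dimension
$n-1$. The action is Hamiltonian if and only if $M^T \ne \emptyset$.
\end{theorem}

Closedness and connectedness are implicit in \cite{K}. As noted there,
products of McDuff's example with spheres show that $n-1$ cannot be
lowered. The purpose of this note is to give a simpler proof of the
theorem.

The earlier proofs all pass through reduced spaces. Kim argues by
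induction on $n$, using Li's theorem on fundamental groups \cite{L} and an
analysis of the orbit type strata, and he finishes by transferring
McDuff's argument to a four-dimensional orbifold. Sleewaegen
\cite[Appendix]{Sl} reaches such an orbifold more directly. He proves a
convexity theorem to show that the residual circle action is not
Hamiltonian, and he assumes that the results he needs, including McDuff's
theorem, hold for orbifolds. Lin and Pelayo \cite{LP} deduce the theorem
from the log-concavity of certain Duistermaat--Heckman functions, which
they obtain from a wall-crossing formula, the Hodge--Riemann relations and
the structure theory of symplectic two-torus actions. Recently, Henigman
and Karshon \cite{HK} proved the stronger result that null-homotopic orbit
maps suffice. Their proof uses log-concavity in complexity one, which Cho
and Kim \cite{CK} derived from the localization formula for orbifolds.

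The proof below never takes a quotient. It rests on a pointwise identity:
if $\theta$ is a component of a connection form for the action and the
orbits are isotropic, then
\[
(d\theta)^2 \wedge \omega^{n-2} = 0 ,
\]
because there are $n-1$ generating vector fields and only $n-2$ factors
$\omega$. For a non-Hamiltonian action with a fixed point, this identity
and Stokes' theorem force a strictly negative integral to vanish. The
only other global tools are Sard's theorem and basic Morse--Bott theory.
We use no convexity theorem, localization formula or symplectic normal
form.

Several ingredients are borrowed. The passage to an integral form and
Lemma~\ref{lemma: signs} are due to McDuff \cite{M}. Steps 1 and 2 are a
version of the set-up of Kim and, more closely, of Sleewaegen, who already
works with a subtorus of codimension one containing all Hamiltonian
directions. Dividing the dual of a Killing field by its squared length is
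Bott's device \cite{B2}; see also \cite{BV}. The sign that gives our
contradiction is the one exploited in \cite{M} and \cite{CK}. Our
contribution is Lemma~\ref{lemma: identities} and its use in Steps 3 and
4, which replace the rest of the earlier arguments.

Section~\ref{section: 2} fixes notation and proves the two lemmas.
Section~\ref{section: 3} contains the proof of the theorem and a corollary.

\section{Local description of the action} \label{section: 2}

Let $M$, $\omega$ and $T$ be as in the theorem. We assume $n \ge 2$, since
$T$ is trivial for $n=1$. Let $\ft$ be the Lie algebra of $T$, and
$\Lambda=\ker(\exp)$ its lattice. For $\xi\in\ft$, we write $\xi_M$ for the
generated vector field and $\iota_\xi$ for contraction with it. The action
is Hamiltonian when all the closed forms $\iota_\xi\omega$ are exact. The
stabilizer of $x \in M$ has Lie algebra $\ft_x=\{\xi \mid \xi_M(x)=0\}$.

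For an invariant one-form $\beta$, Cartan's formula gives
\begin{equation} \label{eq: cartan}
\iota_\xi d\beta=-d\big(\beta(\xi_M)\big).
\end{equation}
Taking $\beta=\iota_\eta\omega$, we see that $\omega(\eta_M,\xi_M)$ is
constant. So, if there is a fixed point, then all orbits are isotropic.

If $\xi\in\Lambda$ and $\gamma$ is a loop, then $\int_\gamma\iota_\xi\omega$
is the integral of $\omega$ over the torus
$(s,t)\mapsto\exp(s\xi)\cdot\gamma(t)$. Hence, when $[\omega]$ is integral,
$\iota_\xi\omega$ has integer periods and is the differential of a map
$M\to\R/\Z$.

Choose an invariant compatible almost complex structure $J$, and put
$g=\omega(\cdot,J\cdot)$. At a zero $x$ of $\xi_M$, the linearization $A$ of
$\xi_M$ is a skew-Hermitian endomorphism of $\T_xM$. Its eigenvalues are
$\sqrt{-1}\,a_1,\dots,\sqrt{-1}\,a_n$, and the real numbers $a_j$ are called
the \emph{weights} of $\xi$ at $x$. The exponential map of $g$ linearizes
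$\xi_M$ near $x$. So the component through $x$ of the zero set of $\xi_M$ is
an invariant submanifold with tangent space $\ker A$. It is symplectic
because $\ker A$ is a complex subspace.

The first lemma is standard and does not depend on the dimension of $T$
\cite[proof of Lemma 2]{M}. For completeness we include a proof, which is
Atiyah's connectedness argument \cite{A}.

\begin{lemma} \label{lemma: signs}
Assume that $[\omega]$ is integral, that $\xi$ is a real multiple of a vector
in $\Lambda$, and that $\iota_\xi\omega$ is not exact. Then $\xi$ has a
positive weight and a negative weight at each zero of $\xi_M$.
\end{lemma}

\begin{proof}
The periods of $\iota_\xi\omega$ form an infinite cyclic group. On the
corresponding connected cyclic cover $\widetilde M$, the form
$\iota_\xi\omega$ has a primitive $h$, which a generating deck
transformation shifts by a nonzero constant. Thus $h$ is proper and
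unbounded below. At a critical point its Hessian is
$\omega(Av,v)=-\sum a_j|v_j|^2$. So $h$ is a Morse--Bott function, and the
index is twice the number of positive weights.

When $t$ crosses a critical value, the set $\{h\le t\}$ changes up to
homotopy by attaching a disc bundle over each critical component at that
level, along its sphere bundle. The rank of the bundle is the index
\cite{B1}. The rank is even, so the sphere bundle is connected or empty,
and distinct components of a sublevel set never merge. Since $\widetilde M$
is connected, every regular sublevel set is therefore connected. A critical
component of index zero would add a new component to a nonempty sublevel
set, which is impossible. Hence there is a positive weight at each zero.
Replacing $\xi$ by $-\xi$ gives a negative one.
\end{proof}

\begin{lemma} \label{lemma: identities}
Let $\beta$ be an invariant one-form on an invariant open subset of $M$.
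\begin{enumerate}
\item[i.] If $\zeta\in\ft$ and $\beta(\zeta_M)\equiv0$, then
$\iota_\zeta\omega\wedge\beta\wedge d\beta\wedge\omega^{n-2}=0$.
\item[ii.] If $\beta(\xi_M)$ is constant for every $\xi\in\ft$, then
$(d\beta)^2\wedge\omega^{n-2}=0$ at each point whose orbit is isotropic of
dimension $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. The form $\beta\wedge d\beta\wedge\omega^{n-1}$ has degree $2n+1$, so it
is zero. Contract it with $\zeta_M$, noting that $\iota_\zeta\beta=0$ and,
by \eqref{eq: cartan}, $\iota_\zeta d\beta=0$.

ii. Contract $(d\beta)^2\wedge\omega^{n-2}$ successively with the $n-1$
vector fields given by a basis of $\ft$. These contractions kill $d\beta$ by
\eqref{eq: cartan}, and they kill every $\iota_\xi\omega$ by isotropy. So
each of them uses up one factor $\omega$. There are only $n-2$ such factors,
and the result is zero. But the contraction of a nonzero form of top degree
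with linearly independent vectors is nonzero.
\end{proof}

\section{Proof} \label{section: 3}

If the action is Hamiltonian, take $\xi$ generating a dense subgroup of $T$.
A maximum point of a primitive of $\iota_\xi\omega$ is a zero of $\xi_M$, and
hence a fixed point.

For the converse, suppose that the action has a fixed point $p$ and is not
Hamiltonian. We derive a contradiction in four steps.

\medskip
\emph{Step 1: A hyperplane in $\ft$.}
There is a loop $\gamma$ for which the linear function
\[
\lambda(\xi)=\int_\gamma\iota_\xi\omega
\]
on $\ft$ is nonzero. This condition and nondegeneracy both persist when a
small closed invariant two-form is added to $\omega$. Since closed invariant
forms represent all of $H^2(M;\R)$, we may make $[\omega]$ rational and then,
by scaling, integral. From now on $\lambda$, $J$ and $g$ refer to this form.
The orbits are isotropic because $p$ is fixed.

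Now $\lambda(\Lambda)\subset\Z$, so the hyperplane $\fk=\ker\lambda$ has a
basis $\zeta_1,\dots,\zeta_{n-2}$ in $\Lambda$. Put $Z_i=(\zeta_i)_M$, and
choose
\[
\mu=(\mu_1,\dots,\mu_{n-2})\colon M\to(\R/\Z)^{n-2},
\qquad d\mu_i=\iota_{\zeta_i}\omega .
\]
The regular points of $\mu$ form the invariant open set
\[
U=\{x \mid Z_1(x),\dots,Z_{n-2}(x)\text{ are independent}\}
 =\{x \mid \ft_x\cap\fk=0\}.
\]
For $n=2$, the target of $\mu$ is a point and $U=M$.

\medskip
\emph{Step 2: There is a point $x_0$ such that $\ft_{x_0}\ne0$ and
$\mu(x_0)$ is a regular value of $\mu$.}
Near $p$, the action is isomorphic to the representation $\T_pM\cong\C^n$,
with weights $\alpha_1,\dots,\alpha_n\in\ft^*$. These span $\ft^*$, because
the action is effective and $M$ is connected. So we may assume that
$\alpha_1,\dots,\alpha_{n-2}$ restrict to a basis of $\fk^*$. For small
$\delta>0$, put $y=(\delta,\dots,\delta,0,0)$. Then
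$\ft_y=\bigcap_{i\le n-2}\ker\alpha_i$ is a line $\R\eta$ not contained in
$\fk$.

Let $N$ be the component through $y$ of the zero set of $\eta_M$. The vectors
$Z_i(y)$ are independent and tangent to the symplectic submanifold $N$. Hence
$\mu|_N$ is a submersion at $y$, and $\mu(N)$ has nonempty interior. By
Sard's theorem, $\mu(x_0)$ is a regular value of $\mu$ for some $x_0\in N$.

\medskip
\emph{Step 3: A one-form and its sign.}
Take $\xi\in\ft$ with $\lambda(\xi)=1$. On $U$, let $X$ be the component of
$\xi_M$ orthogonal to $Z_1,\dots,Z_{n-2}$. It does not depend on $\xi$, since
two choices differ by an element of $\fk$. Put
\[
\sigma=g(X,\cdot), \qquad q=g(X,X).
\]
Both are invariant, and
\begin{equation} \label{eq: sigma}
\sigma(\eta_M)=\lambda(\eta)\,q \qquad\text{for all }\eta\in\ft .
\end{equation}
For $x\in U$, we have $q(x)=0$ exactly when $\ft_x\ne0$. In particular,
$q(x_0)=0$. Orienting $M$ by $\omega^n$, we claim that
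\begin{equation} \label{eq: sign}
(d\sigma)^2\wedge\omega^{n-2}<0 \qquad\text{at every zero $x$ of $q$.}
\end{equation}

Indeed, $\ft_x$ is then a line complementary to $\fk$. It is spanned by a
lattice vector, because it is the Lie algebra of a closed subgroup. We may
take the above $\xi$ in $\ft_x$. Let $A$ be the linearization of $\xi_M$ at
$x$. Since $\xi_M$ commutes with $Z_i$, we have $AZ_i(x)=0$. The $n-2$
independent vectors $Z_i(x)$ span an isotropic subspace, so they are also
independent over $\C$. Thus $\xi$ has at most two nonzero weights at $x$.
Since $\lambda(\xi)\ne0$, Lemma~\ref{lemma: signs} shows that it has exactly
two, say $a$ and $b$, and that $ab<0$.

Each function $g(\xi_M,Z_i)$ vanishes at $x$, and so does its differential
$v\mapsto g(Av,Z_i(x))=-g(v,AZ_i(x))$. Hence $X-\xi_M$ vanishes at $x$
together with its first derivatives, and $d\sigma_x(v,w)=2g(Av,w)$. In
unitary coordinates $u_j+\sqrt{-1}\,v_j$ on $\T_xM$ which diagonalize $A$,
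this reads
\[
d\sigma_x=2a\,du_1\wedge dv_1+2b\,du_2\wedge dv_2 .
\]
Therefore $(d\sigma)^2\wedge\omega^{n-2}=\frac{8ab}{n(n-1)}\,\omega^n$ at
$x$, which proves \eqref{eq: sign}.

\medskip
\emph{Step 4: Stokes' theorem.}
The regular values of $\mu$ form an open set. Take a smooth function
$\phi\ge0$ supported in it with $\phi(\mu(x_0))>0$, and put
\[
\Omega=(\phi\circ\mu)\,\omega^{n-2}.
\]
This form has compact support in $U$. On $\{q>0\}$, where the orbits have
dimension $n-1$, put $\theta=\sigma/q$. Then
$\sigma\wedge d\sigma=q^2\,\theta\wedge d\theta$, and
$\theta(\eta_M)=\lambda(\eta)$ is constant by \eqref{eq: sigma}. So
Lemma~\ref{lemma: identities}-ii gives
\[
(d\theta)^2\wedge\Omega=0 .
\]
Both $\sigma$ and $\theta$ vanish on the $Z_i$, and $d(\phi\circ\mu)$ is
pointwise a linear combination of the forms $\iota_{\zeta_i}\omega$. So
Lemma~\ref{lemma: identities}-i gives
\[
d(\beta\wedge d\beta\wedge\Omega)=(d\beta)^2\wedge\Omega
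\qquad\text{for }\beta=\sigma,\ \theta .
\]

By \eqref{eq: sign}, compactness and Sard's theorem, there is a regular value
$\varepsilon>0$ of $q$ so small that $(d\sigma)^2\wedge\omega^{n-2}<0$ on
$\supp\Omega\cap\{q\le\varepsilon\}$. Then $(d\sigma)^2\wedge\Omega$ is
nonpositive on $\{q\le\varepsilon\}$ and negative near $x_0$. Orient the
(possibly empty) hypersurface $\{q=\varepsilon\}$ of $U$ as the boundary of
$\{q\le\varepsilon\}$. Applying Stokes' theorem on its two sides, we obtain
\begin{align*}
0>\int_{q\le\varepsilon}(d\sigma)^2\wedge\Omega
 &=\int_{q=\varepsilon}\sigma\wedge d\sigma\wedge\Omega\\
 &=\varepsilon^2\int_{q=\varepsilon}\theta\wedge d\theta\wedge\Omega
  =-\varepsilon^2\int_{q\ge\varepsilon}(d\theta)^2\wedge\Omega=0 .
\end{align*}
This contradiction proves the theorem. \qed

\medskip
The same proof gives the following. It is equivalent to the local freeness
assertion in the Splitting Lemma of Henigman and Karshon \cite{HK} for
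$\dim T=n-1$.

\begin{corollary}
Let $M$, $\omega$ and $T$ be as in the theorem, and assume that the orbits
are isotropic. If $\xi\in\ft$ and $\xi_M$ has a zero, then
$\iota_\xi\omega$ is exact.
\end{corollary}

\begin{proof}
Suppose not, and choose $\gamma$ in Step 1 with $\lambda(\xi)\ne0$. The fixed
point was used only twice: to see that the orbits are isotropic for the
perturbed form, and to find a point $y$ such that $\ft_y$ is a line not
contained in $\fk$.

For an invariant symplectic form $\omega'$ and $\eta,\eta'\in\Lambda$, the
constant $\omega'(\eta_M,\eta'_M)$ is the integral of $\omega'$ over the torus
$(s,t)\mapsto\exp(s\eta+t\eta')\cdot x$, for any $x\in M$. So isotropy means
that $[\omega']$ lies in a certain subspace of $H^2(M;\R)$ defined over the
rationals. We make the perturbation within this subspace, keeping
$\lambda(\xi)\ne0$.

Next, let $p$ be a zero of $\xi_M$, and let $H$ be the subtorus with Lie
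algebra $\fh=\ft_p$. Then $\fh\cap\fk$ is a hyperplane in $\fh$. The first
paragraph of Step 2, applied to $H$ and this hyperplane, gives points $y$
arbitrarily near $p$ such that $\ft_y\cap\fh$ is a line not contained in
$\fk$. By the slice theorem, $\ft_y\subset\fh$ for all $y$ near $p$. The rest
of the proof is unchanged.
\end{proof}

\end{document}
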